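\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\conv}{conv}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}

\title{A Short Proof that Peabodies Have Constant Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Reuleaux triangle has constant width, but the Reuleaux tetrahedron does not. Meissner corrected this by rounding three of its six edges; the history of his two solids and the general theory can be found in \cite{MMO}. Arelio, Montejano and Oliveros \cite{AMO} discovered that all six edges can be rounded at once, by envelopes of spheres centered on confocal conics. They called the resulting solids \emph{peabodies}. The family includes a body with tetrahedral symmetry described earlier by Patrick Roberts, and it has the Meissner solids as limits.

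The main theorem of \cite{AMO} (Theorem 4.5; we use the numbering of the arXiv version) says that the surface assembled from these six envelopes and four spherical caps bounds a body of constant width. The proof given there glues the pieces along common tangent planes and determines their normal lines. It then locates the double normals by studying the components of a space of lines, and finishes with a characterization of constant width from \cite{MMO}.

Our aim is to give a shorter proof, valid for the whole family, which uses no tangent planes, no smoothness and no theory of bodies of constant width. One quadratic identity shows that the surface has diameter at most $2$, and the Borsuk--Ulam theorem shows that it has a chord of length $2$ in every direction.

The construction and the distance formula of Lemma \ref{lempair}\,a) belong to \cite{AMO}, where the points of the surface are also matched in pairs at distance $2$. We prove everything that we need from that paper. Our identity is a variant of Stewart's theorem. The way we apply the Borsuk--Ulam theorem, to pairs of points in disjoint faces of a simplex, is borrowed from the proof of the topological Radon theorem of Bajm\'oczy and B\'ar\'any \cite{BB}; see also \cite[Chapter 5]{M}. The closest recent work is that of Mercado-Flores and Rold\'an-Pensado \cite{MR}, who also start by bounding the diameter of a skeleton of conic arcs. They treat a different family, which generalizes a body from \cite{ABPR}, and they rely on Meissner polyhedra and on an analysis of smooth points. We do not consider the extension of peabodies to other ball polyhedra sketched in \cite[Section 6]{AMO}.

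Section 2 recalls the pea pods and extracts the two properties that we use. Section 3 bounds the diameter of their union. In Section 4 we assemble the surface and prove the theorem, and in Section 5 we observe that the same proof covers the Meissner solids. Apart from elementary facts about conics, we quote only the following two classical results.

\smallskip
\noindent\emph{The Jordan--Schoenflies theorem} \cite{T}. A simple closed curve in a $2$-sphere has exactly two complementary components and is the boundary of each. Every homeomorphism from the boundary of a triangle onto the curve extends to a homeomorphism from the triangle onto the closure of either component.

\smallskip
\noindent\emph{The Borsuk--Ulam theorem} \cite[Theorem 2.1.1]{M}. If $f\colon\mathbb S^2\to\mathbb R^2$ is continuous, then $f(\omega)=f(-\omega)$ for some $\omega\in\mathbb S^2$.

\section{Confocal Pea Pods}

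We write $B(x,r)$ for the closed ball with center $x$ and radius $r$, and $\mathbb S(x,r)$ for its boundary. Fix a regular tetrahedron $\Delta=abcd$ of side $2$. Its vertices are alternate vertices of a cube of side $\sqrt2$, and each of its edges is a diagonal of a face of this cube. Let $n_{ab}$ be the outer unit normal of the face containing $ab$, and likewise for the other edges. Thus $n_{cd}=-n_{ab}$, and the other four normals are orthogonal to $n_{ab}$.

\begin{defn}\label{defpod}
Let $E_{ab}$ be an arc with ends $a$ and $b$ on a conic with focus $o$. Suppose that it is symmetric about the focal axis, passes through the vertex of the conic closest to $o$, and is weakly separated from $o$ by the line $ab$. The \emph{pea pod} on $E_{ab}$ is the family of balls, called \emph{peas},
\[B(x,R(x)),\qquad x\in E_{ab},\qquad\text{where } R(x)=|a-o|-|x-o|.\]
\end{defn}

The elliptic, hyperbolic and parabolic devices of \cite[Section 3]{AMO} are all of this form. In the language used there, $ab$ is the longitudinal beam, $o$ is the center of the principal circle, which the peas touch from inside, and the vertex of the arc is the center of the bulb. The function $R$ is continuous, vanishes at $a$ and $b$, and is positive between them.

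Two conics in orthogonal planes with a common focal axis are \emph{confocal} if the foci of each are the vertices of the other. They are then two parabolas, or an ellipse and a hyperbola. Since the eccentricity of a central conic is the distance between its foci divided by the distance between its vertices, in both cases the eccentricities satisfy $ee'=1$.

\begin{defn}
Pea pods on $E_{ab}$ and $E_{cd}$, with foci $o$ and $o'$, are \emph{convex confocal} if their conics are confocal, $o$ is the vertex of $E_{cd}$, and $o'$ is the vertex of $E_{ab}$.
\end{defn}

\begin{lema}\label{lempair}
Convex confocal pea pods on the opposite edges $ab$ and $cd$ of $\Delta$ have the following properties.
\begin{enumerate}
\item[a)] $|x-y|+R(x)+R(y)=2$ for all $x\in E_{ab}$ and $y\in E_{cd}$.
\item[b)] Every $x\in E_{ab}$ satisfies $R(x)<1$ and can be written as
\[x=\lambda a+\mu b+p\,n_{ab},\qquad \lambda,\mu,p\ge0,\quad\lambda+\mu=1,\]
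with $\lambda,\mu>0$ unless $x\in\{a,b\}$. The analogous statement holds for $E_{cd}$.
\end{enumerate}
\end{lema}

\begin{proof}
Choose coordinates in which $o$ is the origin, $o'=(0,0,\delta)$ with $\delta>0$, and the points of the two arcs are $x=(s,0,\delta-\xi)$ and $y=(0,t,\eta)$, with $\xi,\eta\ge0$. The focus--directrix property gives $|x-o|=\delta+e\xi$ and $|y-o'|=\delta+e'\eta$, that is,
\[s^2=(\delta+e\xi)^2-(\delta-\xi)^2,\qquad t^2=(\delta+e'\eta)^2-(\delta-\eta)^2.\]
Since $ee'=1$, it follows that
\[|x-y|^2=s^2+t^2+(\delta-\xi-\eta)^2=(\delta+e\xi+e'\eta)^2.\]
Hence $|x-y|=|x-o|+|y-o'|-\delta$, and so $|x-y|+R(x)+R(y)$ is constant. Its value is $|a-c|=2$, which proves a).

Let $\xi_0$ and $\eta_0$ be the values of $\xi$ at $a$ and of $\eta$ at $c$. By Definition \ref{defpod}, $\xi\le\xi_0\le\delta$ and $\eta\le\eta_0\le\delta$. The edges $ab$ and $cd$ are horizontal, at heights $\delta-\xi_0$ and $\eta_0$, which differ by $\sqrt2$. If $cd$ were the higher one, then $\xi_0+\eta_0=\delta+\sqrt2$ would force $\xi_0,\eta_0\ge\sqrt2$, and we would get $2=|a-c|>(e+e')\sqrt2\ge2\sqrt2$. So $ab$ is higher, $n_{ab}=(0,0,1)$, and $x$ lies at height $p=\xi_0-\xi\ge0$ above $ab$. By a),
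\[2\ge 2-R(x)=|x-c|=\sqrt{s^2+1+(\sqrt2+p)^2}.\]
Therefore $R(x)<1$ and $|s|\le1$, and $|s|=1$ only if $p=0$. This is b).
\end{proof}

\section{The Diameter of the Six Pea Pods}

From now on, each of the three pairs of opposite edges of $\Delta$ carries convex confocal pea pods. The three choices are arbitrary and independent. By Lemma \ref{lempair}\,b), the interior of each arc lies over the interior of its own face of the cube, so different arcs meet only at vertices of $\Delta$. Let $E$ be the union of the six arcs, and let $S$ be the union of all the peas.

\begin{lema}\label{lemS}
The set $S$ has diameter $2$. More precisely, for all $x,z\in E$,
\begin{equation}\label{eqkey}
|x-z|+R(x)+R(z)\le2.
\end{equation}
\end{lema}

\begin{proof}
Let $x=\lambda a+\mu b+pn\in E_{ab}$, where $n=n_{ab}$, and put $r=R(x)$. For all $z\in\mathbb R^3$ and $\rho\in\mathbb R$ we have
\begin{equation}\label{eqid}
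\begin{split}
(2-\rho-r)^2-|z-x|^2={}&\lambda\big[(2-\rho)^2-|z-a|^2\big]+\mu\big[(2-\rho)^2-|z-b|^2\big]\\
&+2p\,\langle z-c,n\rangle+2r\rho .
\end{split}
\end{equation}
Indeed, each side equals $(2-\rho)^2+2r\rho-|z|^2+2\langle z,x\rangle$ plus a constant, and both sides vanish for $z=c$, $\rho=0$, by Lemma \ref{lempair}\,a).

We claim that, for any $z\in E$, inequality \eqref{eqkey} for the pairs $(a,z)$ and $(b,z)$ implies \eqref{eqkey} for $(x,z)$. If $z\in E_{cd}$, the conclusion is Lemma \ref{lempair}\,a). Otherwise, by Lemma \ref{lempair}\,b), $z$ is a point of $\Delta$ plus a vector that is either orthogonal to $n$ or a nonnegative multiple of $n$. Hence $\langle z-c,n\rangle\ge0$. With $\rho=R(z)$, all four terms on the right of \eqref{eqid} are then nonnegative. As $\rho+r<2$, the claim follows.

Thus \eqref{eqkey} passes from the ends of any arc to the whole arc, in either variable. It is true when both points are vertices. So it is true when one of them is a vertex, and therefore it is always true. The triangle inequality now bounds the diameter of $S$ by $2$, and the vertices attain this bound.
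\end{proof}

\section{Assembling the Peabody}

\subsection{Wedges and Caps}

For points $x$ and $y$ on opposite arcs, let
\[\phi(x,y)=x+R(x)\,\frac{x-y}{|x-y|}\]
be the point of the pea at $x$ that is farthest from $y$. Then $\phi(x,y)=x$ when $x$ is a vertex, and Lemma \ref{lempair}\,a) gives
\begin{equation}\label{eqchord}
|\phi(x,y)-\phi(y,x)|=2.
\end{equation}
The \emph{wedge-pod surface} of the edge $ab$ is $(AB)=\phi(E_{ab}\times E_{cd})$, and the other five are defined in the same way. All six are contained in $S$.

By \eqref{eqchord}, the map $x\mapsto\phi(x,a)$ is the radial projection from $a$ of the closed curve $E_{bc}\cup E_{cd}\cup E_{db}$ into $\mathbb S(a,2)$. Call its image $\gamma_a$. Recall that the Reuleaux tetrahedron $T$ is the intersection of the balls of radius $2$ centered at $a,b,c,d$.

\begin{lema}\label{lemcap}
This projection is injective, so $\gamma_a$ is a simple closed curve. Exactly one of the two closed regions that it bounds on $\mathbb S(a,2)$ is contained in $T$. This region $(A)$ lies in every ball of radius $2$ that contains $\gamma_a$.
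\end{lema}

\begin{proof}
Take $a$ as origin and the three edges of the cube at $a$ as basis. Then $b,c,d$ become $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. By Lemma \ref{lempair}\,b), the interior points of the three arcs have the respective forms $(h,\lambda,\mu)$, $(\lambda,\mu,h)$ and $(\lambda,h,\mu)$, with $0<\lambda,\mu<1\le h$. Looking at which coordinates are largest, we see that a ray from $a$ meets at most one of the three open arcs, and none if it passes through $b$, $c$ or $d$. It meets each arc at most once, because the plane $\lambda+\mu=1$ of the arc misses $a$. This proves injectivity.

Now suppose that $\gamma_a\subset B(w,2)$, with $w\ne a$. The set $U_w=\mathbb S(a,2)\setminus B(w,2)$ is connected, misses $\gamma_a$, and contains the closed hemisphere on which $\langle z-a,w-a\rangle\le0$. Any two closed hemispheres intersect, so all the sets $U_w$ lie in the same component $U$ of $\mathbb S(a,2)\setminus\gamma_a$. Hence the closed region $(A)=\mathbb S(a,2)\setminus U$ lies in all these balls, as well as in $B(a,2)$. Since $\gamma_a\subset S$, Lemma \ref{lemS} allows us to take $w=b,c,d$. Thus $(A)\subset T$, whereas the other region contains $U_b$ and is not contained in $T$.
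\end{proof}

Define the \emph{caps} $(B)$, $(C)$, $(D)$ in the same way. The surface constructed in \cite[Section 4]{AMO} is the union of the six wedge-pod surfaces and the four caps:
\[\Im=(AB)\cup(CD)\cup(AC)\cup(BD)\cup(AD)\cup(BC)\cup(A)\cup(B)\cup(C)\cup(D).\]

\begin{lema}\label{lemdia}
The diameter of $\Im$ is at most $2$.
\end{lema}

\begin{proof}
A ball of radius $2$ that contains $S$ contains the wedge-pod surfaces and the four curves $\gamma_a,\dots,\gamma_d$. By Lemma \ref{lemcap}, it contains $\Im$. We use this twice. First, by Lemma \ref{lemS}, $\Im\subset B(w,2)$ for every $w\in S$. This says that $S\subset B(z,2)$ for every $z\in\Im$, and hence $\Im\subset B(z,2)$.
\end{proof}

\subsection{A Chord in Every Direction}

\begin{lema}\label{lemmap}
There is a continuous surjection $\Phi\colon\mathbb S^2\to\Im$ such that $|\Phi(\omega)-\Phi(-\omega)|=2$ for all $\omega\in\mathbb S^2$.
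\end{lema}

\begin{proof}
Let $P$ be the space of pairs $(x,y)$ of points lying in disjoint faces of $\Delta$, of any dimension. Subtracting the barycentric coordinates of $y$ from those of $x$ maps $P$ homeomorphically onto
\[\Big\{\omega\in\mathbb R^4:\ \sum\omega_i=0,\ \sum|\omega_i|=2\Big\};\]
the inverse takes the positive and negative parts of $\omega$. So we may identify $P$ with $\mathbb S^2$ in such a way that $(x,y)\mapsto(y,x)$ is the antipodal map. The space $P$ is a cuboctahedron, with six squares like $ab\times cd$, four triangles like $\{a\}\times bcd$, and four triangles like $bcd\times\{a\}$.

Choose a homeomorphism $x\mapsto\hat x$ from each edge of $\Delta$ onto its arc, fixing the ends. On the six squares put $\Phi(x,y)=\phi(\hat x,\hat y)$. This maps the squares onto the wedge-pod surfaces, and it defines $\Phi$ on the boundaries of the eight triangles. On the boundary of $\{a\}\times bcd$ the map is constantly $a$, and we extend it by this constant. On the boundary of $bcd\times\{a\}$ it is a homeomorphism onto $\gamma_a$, and we extend it to a homeomorphism onto $(A)$ by the Jordan--Schoenflies theorem. Do the same for $b$, $c$ and $d$.

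The resulting map is continuous and has image $\Im$. The distance condition is \eqref{eqchord} on the squares, and on the triangles it holds because $(A)\subset\mathbb S(a,2)$.
\end{proof}

\begin{teo}[Arelio, Montejano and Oliveros]\label{teomain}
For every choice of convex confocal pea pods on the three pairs of opposite edges of $\Delta$, the set $\Im$ is the boundary of a convex body of constant width $2$.
\end{teo}

\begin{proof}
By Lemma \ref{lemdia}, the compact convex set $K=\conv\Im$ has diameter at most $2$. Let $u$ be a unit vector, and apply the Borsuk--Ulam theorem to $\Phi$ followed by the orthogonal projection onto $u^\perp$. We obtain $\omega$ such that $\Phi(\omega)-\Phi(-\omega)$ is parallel to $u$. By Lemma \ref{lemmap}, this gives points $z_+,z_-\in\Im$ with
\[z_+-z_-=2u.\]
So the width of $K$ in the direction $u$ is at least $2$, and hence exactly $2$.

It remains to see that $\partial K=\Im$. If $z\in\partial K$ has outer unit normal $u$, then
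\[|z-z_-|\le2=\langle z_+-z_-,u\rangle\le\langle z-z_-,u\rangle,\]
which forces $z=z_-+2u=z_+\in\Im$. Conversely, by Lemma \ref{lemmap}, every point of $\Im$ is at distance $2$ from another point of $K$, so it is not interior to $K$.
\end{proof}

The smoothness of $\Im$, which is an ingredient of the proof in \cite{AMO}, now comes as a consequence, together with a formula for the body.

\begin{cor}\label{corsmooth}
The peabody is $K=\bigcap_{x\in E}B(x,2-R(x))$. It has a unique support plane at every boundary point other than $a,b,c,d$.
\end{cor}

\begin{proof}
The intersection is the convex set of those $w$ for which $S\subset B(w,2)$. By the proof of Lemma \ref{lemdia}, it contains $\Im$, hence $K$, and each of its points $w$ satisfies $K\subset B(w,2)$. Such a point $w$ belongs to $K$, since otherwise $K\cup\{w\}$ would have diameter $2$ and width greater than $2$ in some direction. This proves the formula, and Lemma \ref{lemS} then gives $S\subset K$.

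A point of a wedge-pod surface other than a vertex lies on a pea of positive radius contained in $K$. Any remaining point of $\Im$ other than a vertex is interior to a cap. In both cases a support plane must be tangent to the corresponding sphere, so it is unique.
\end{proof}

\section{Roberts' Body and the Meissner Solids}

Roberts' body is the case of Theorem \ref{teomain} in which all six arcs are parabolic. At the other extreme lies the degenerate pair of \cite[Section 5.3]{AMO}, a circle and its axis. Here $E_{ab}$ is the circular edge of $T$, with $R=0$, and $E_{cd}$ is the segment $cd$, with $R(y)=2-|y-a|$. Every $y\in cd$ is equidistant from all the points of $E_{ab}$, so this pair satisfies Lemma \ref{lempair}\,a), and b) is immediate.

The proof of Theorem \ref{teomain} uses only these two properties, together with the fact that $R$ is continuous, nonnegative and zero at the vertices. It therefore applies unchanged when one, two or all three pairs are degenerate, although the smoothness in Corollary \ref{corsmooth} is lost along the circular edges. Three degenerate pairs give the Meissner solids.

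\begin{thebibliography}{9}

\bibitem{AMO} I. Arelio, L. Montejano and D. Oliveros, \emph{Peabodies of constant width}, Beitr. Algebra Geom. \textbf{64} (2023), 367--385; arXiv:2107.05769.

\bibitem{ABPR} A. Arman, A. Bondarenko, A. Prymak and D. Radchenko, \emph{Small volume bodies of constant width with tetrahedral symmetries}, SIGMA \textbf{21} (2025), 109, 8 pp.

\bibitem{BB} E. G. Bajm\'oczy and I. B\'ar\'any, \emph{On a common generalization of Borsuk's and Radon's theorem}, Acta Math. Acad. Sci. Hungar. \textbf{34} (1979), 347--350.

\bibitem{MMO} H. Martini, L. Montejano and D. Oliveros, \emph{Bodies of Constant Width: An Introduction to Convex Geometry with Applications}, Birkh\"auser, 2019.

\bibitem{M} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{MR} M. G. Mercado-Flores and E. Rold\'an-Pensado, \emph{A new family of constant width bodies obtained from Reuleaux polyhedra}, arXiv:2610.16997 (2026).

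\bibitem{T} C. Thomassen, \emph{The Jordan--Sch\"onflies theorem and the classification of surfaces}, Amer. Math. Monthly \textbf{99} (1992), 116--130.

\end{thebibliography}

\end{document}
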